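\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\A}{\mathbb A}
\newcommand{\sK}{\mathsf K}\newcommand{\bG}{\mathbf G}
\newcommand{\Kos}{\operatorname{Kos}}\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}\newcommand{\ep}{\varepsilon}
\newcommand{\THom}{\mathcal{TH}om}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title{\textbf{A comparison theorem with growth of order zero\\
for semialgebraically constructible sheaves}}
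\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a semialgebraically constructible complex with compact support on
$\C^n$. We show that if $\Ext^j(F,\O)$ vanishes for $j>q$, then it also
vanishes with growth of order zero, that is, with coefficients in the
ultradistributions which belong to every Gevrey class. Nothing is assumed on
the singularities of $F$ or on the Levi forms of its strata.
\end{abstract}

\noindent{\small\textit{2020 MSC.} Primary 32C38; Secondary 32F10, 32W05,
35A27, 14P10.\\
\textit{Keywords:} constructible sheaves, tempered cohomology, Gevrey classes,
$q$-convexity.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Riemann--Hilbert correspondence rests on a comparison between cohomology
with and without growth conditions. To a constructible complex $F$ on a
complex manifold one attaches $R\mathcal Hom(F,\O)$ and Kashiwara's tempered
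complex $\THom(F,\O)$. When $F$ is $\C$-constructible, the first is obtained
from the second by a faithfully flat extension of scalars (\cite{KK,Ka}). Hence
a growth condition creates no cohomology in new degrees.

Kashiwara's functor is defined for all $\R$-constructible $F$. G.~Morando
\cite{Mo} proved that the solutions of a holonomic system with values in
$\THom(F,\O)$ are constructible, and he pointed out how little is known about
the complexes $\THom(F,\O)$ themselves. The later progress (\cite{DK,IS}; see
the survey \cite{Tk}) is again about holonomic systems. The first question on
these complexes is whether the comparison survives. If $\Ext^j(F,\O)=0$ for
$j>q$, can the corresponding $\db$-equations be solved with controlled growth?

For the constant sheaf on a Stein open set and $q=0$, the answer is given by
H\"ormander's $L^2$ estimates \cite{Ho}. For $q>0$ this is the problem of the
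Andreotti--Grauert theorem \cite{AG} up to the boundary. It is solved for
smooth boundaries under a non-degeneracy condition on the Levi form
(\cite{Ho,FK}). The degenerate results we know of (see \cite{Za,HR}) require an
auxiliary subbundle or form which controls the negative eigenvalues. We know of
no result for general singular sets.

In Subsection \ref{ss:gevrey} we define a complex $\mathbf T^0(F)$ by replacing
tempered distributions with the extendable ultradistributions lying in all
Gevrey classes. For a function, this amounts to replacing the bound
$\mathrm{dist}^{-C}$ at the boundary with the bounds
$C_\eta\exp(\mathrm{dist}^{-\eta})$ for all $\eta>0$. There are natural
morphisms
$R\Gamma(\C^n;\THom(F,\O))\to\mathbf T^0(F)\to R\mathrm{Hom}(F,\O)$.

\begin{main}
Let $F$ be a semialgebraically constructible complex with compact support on
$\C^n$. If $\Ext^j(F,\O)=0$ for all $j>q$, then $H^j\mathbf T^0(F)=0$ for all
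$j>q$.
\end{main}

In particular, every tempered cocycle of degree $>q$ has a primitive with
growth of order zero. The theorem applies to all bounded semialgebraic domains
with smooth boundary whose Levi form has at most $q$ negative eigenvalues
(Corollary \ref{cor}). It applies equally to singular domains and to local
cohomology along real algebraic sets. It has two limits. We do not reach
polynomial growth of the primitive, and we treat semialgebraic sheaves rather
than subanalytic ones.

We use no $L^2$ identity. A cochain violating the expected estimate generates a
seminormed module over the Weyl algebra. We show that any such module contains
a vector concentrated in a polynomial symplectic box over which the
micro-support of $F$, possibly after a reduction, is smooth and uniformly
totally real. In a suitable polarization the hypothesis then says that no class
of low degree lives in this box. The main point is that the exponents in this
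localization do not depend on the complexity of $F$.

Several ideas are borrowed. Symplectic boxes are those of Fefferman and Phong
\cite{Fe}. Our way of avoiding a discriminant is close to the complex cells of
Binyamini and Novikov \cite{BN}. Lemma \ref{lem:zoom} combines the
Wiman--Valiron method with the projector used to prove Kashiwara's equivalence.
The extra real variable comes from \cite{Ta,DK}, and Morse theory in a range of
degrees from \cite{KMS}. Lemma \ref{lem:top} follows the classical arguments on
the homology of Runge pairs (\cite{AN,So}).

Section 1 fixes the function spaces. Section 2, which involves no sheaves,
contains the localization theorem. Section 3 contains the proof of the main
result.

\section{Notations and review}

Constructible means semialgebraically constructible, with complex coefficients.
We refer to \cite{KS} for sheaves and to \cite{BCR} for semialgebraic geometry.
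The Koszul complex $\Kos(T_1,\dots,T_r;V)$ of commuting operators is placed in
degrees $0,\dots,r$. Derivatives $\partial$ in complex variables are the
holomorphic ones, and $\nabla^\alpha$ denotes real derivatives.

\subsection{Gevrey functions}\label{ss:gevrey}

Let $\Psi$ be a covariant functor on open semialgebraic sets, with
$\Psi(\varnothing)=0$ and injective transition maps. Suppose that the sequences
$0\to\Psi(U\cap V)\to\Psi(U)\oplus\Psi(V)\to\Psi(U\cup V)\to0$ are exact. Then
$\C_U\mapsto\Psi(U)$ extends uniquely to an exact functor on constructible
sheaves. This is \cite[Theorem 1.1]{KS96}, whose proof by triangulation also
covers the semialgebraic case.

For $U\subset\C^n$ bounded and open, let $\G_m(U)$ be the Banach space of smooth
functions on $\C^n$ which vanish outside $U$ and satisfy
$\sup_\alpha\|\nabla^\alpha u\|_\infty/\alpha!^m<\infty$. The inclusions
$\G_m\subset\G_{m+1}$ are compact, so $\G(U)=\bigcup_m\G_m(U)$ is a DFS space.

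Let $N$ be a large parameter and $U$ any open set. We put
\[
|u|_C=\sum_\alpha N^{-C|\alpha|}\alpha!^{-2}\|\nabla^\alpha u\|_\infty
\]
if $u$ is supported in
$\{x\in U;\ \mathrm{dist}(x,\partial U)\ge N^{-C},\ |x|\le N^C\}$, and
$|u|_C=\infty$ otherwise.

\begin{lem}\label{lem:gevrey}
\begin{enumerate}
\item[(i)] For each $m$ there are $a,C>0$ such that every $u\in\G_m(U)$ has, for
large $N$, an approximation $u^{(N)}$ with $|u^{(N)}|_C\le N^C$ and
$\|u-u^{(N)}\|_{C^1}\le e^{-N^a}$.
\item[(ii)] For large $N$, if $|u|_C\le N^C$ and $\|u\|_\infty\le e^{-N^a}$, then
$|u|_{C+1}\le e^{-N^a/3}$.
\item[(iii)] If $|u_N|_C\le e^{-N^a}$ for all integers $N\ge N_0$, then
$\sum u_N\in\G_m(U)$, where $m$ depends only on $a$ and $C$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), truncate the Fourier transform at frequency $N$ and multiply by a
Gevrey-2 cut-off function at scale $1/N$. Part (ii) follows from the
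Landau--Kolmogorov inequalities. Part (iii) follows from
$\sum_Ne^{-N^a}N^{Cr}\le C'^{\,r+1}r!^{C/a}$.
\end{proof}

Decompose $u$ into the differences $u^{(N+1)}-u^{(N)}$ and apply
\L ojasiewicz's inequality. This shows that $\G$ has exact Mayer--Vietoris
sequences. For $F$ constructible with compact support, set
\[
\bG(F)=\Kos(\db;\G(F)),\qquad \mathbf T^0(F)=\bG(F)'[-n].
\]
To compute these complexes we represent $F$ by a bounded complex $\cL$ of finite
sums of sheaves $\C_U$, with $U$ bounded, connected, open and semialgebraic.

\subsection{Asymptotic test functions}

A \emph{scale} is a sequence $N=(N_\lambda)$ tending to infinity, together with a
non-principal ultrafilter. Numbers and functions will now be sequences, taken
modulo the ultrafilter. Exponents such as $C,c,\eta$, and the constants in
$O(\cdot)$, are ordinary real numbers. We write $a\lesssim b$ if $a\le N^\eta b$
for all $\eta>0$. A module is \emph{almost zero} if it is killed by
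$e^{-N^\eta}$ for all $\eta>0$. Almost injective and almost bijective maps are
defined accordingly. If for every sequence of indices an estimate holds with some
$C$, then it holds with a single $C$: take the worst index for each $\lambda$.

Let $K$ be a maximal subfield, containing $\R$ and $N$, of the ring of real
sequences bounded by a power of $N$. It is real closed, and its positive elements
lie between two powers of $N$. Every element of this ring is within $N^{-C}$ of
$K$, for all $C$. So we may and do choose all centres, radii and coefficients of
coordinate changes in $K(i)$.

A set or constructible complex \emph{over $K$} is an ordinary semialgebraic
family, with parameter space $S$, together with a point $s\in S(K)$. We may shrink
$S$ around $s$. Thus a semialgebraic property which holds at almost all
$s_\lambda$ may be assumed on $S$. For $U$ open over $K$, put
\[
\D(U)=\{u;\ |u|_C\le N^C\text{ for some }C\},\qquad
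\widehat\D(U)=\textstyle\bigcup_Ce^{N^C}\D(U).
\]
Differential operators with polynomial coefficients over $K(i)$ act on $\D$. So
does $e^{i\Phi}$, for any real polynomial $\Phi$ over $K$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(i)] $\D$ extends to an exact functor. A nowhere vanishing multiplier acts
injectively on $\D(F)$, for any constructible sheaf $F$.
\item[(ii)] If $p$ forgets a real coordinate $x$, then
$\Kos(\partial_x;\D(F))\simeq\D(Rp_!F)$.
\item[(iii)] Let $\Phi$ be a real polynomial over $K$, let $k\in K_{>0}$ and
$\bar\D=e^k\D/e^{-k}\D$. Then
\[
\Kos\big(\partial_t+1;\D(F\otimes\C_{\{-k\le t-\Phi<k\}})\big)
\simeq e^\Phi\bar\D(F)[-1].
\]
\end{enumerate}
These isomorphisms are natural and commute with operators in the other
variables.
\end{lem}
\begin{proof}
(i) A positive continuous semialgebraic function on a closed bounded set over $K$
has a minimum in $K_{>0}$. This provides the partitions of unity. Every
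constructible sheaf is an iterated extension of sheaves $\C_{U\setminus U'}$. On
$\D(U)/\D(U')$ injectivity is clear, since $\D(U')$ is defined in $\D(U)$ by a
condition on supports.

(ii) Resolve $F$ by sheaves $\C_U$ such that the fibres of $U$ are intervals, as
in \cite[Section 3]{KS96}. For such $U$, differentiation and integration in $x$
give an exact sequence $0\to\D(U)\to\D(U)\to\D(p(U))\to0$. Indeed, the fibrewise
convex hull of a closed bounded subset of $U$ is closed, bounded and contained in
$U$. Surjectivity follows from a partition of unity at a scale $N^{-C}$.

(iii) On $\D(\{x\in U,\ t<\Phi(x)\})$ the operator $\partial_t+1$ is injective,
and $u\mapsto\int e^tu\,dt$ identifies its cokernel with $e^\Phi\D(U)$. Apply
this to $\Phi\pm k$.
\end{proof}

\subsection{Sheaves with an extra variable}\label{ss:extra}

Let $G$ be constructible on $\C^\ell_z\times\R_t$, with
$G\simeq G*\C_{\{t\ge0\}}$ for convolution in $t$. Let
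$\Lambda(G)\subset\C^{2\ell}$ be the closure of the set of $(z,\zeta)$ such that
$dt-\Re(\zeta\cdot dz)$ belongs to $SS(G)$ at $(z,t)$ for some $t$. It is
semialgebraic and isotropic for $\Re\omega$, where $\omega=d\zeta\wedge dz$. For
$G=\C_{\{t\ge\varphi\}}$ it is the graph $\zeta=2\partial\varphi$.

The Fourier transform $\widehat G$ is the proper direct image along $z$ of the
inverse image of $G$ by $(z,z',t)\mapsto(z,t+\Re z\cdot z')$. By
\cite[Section 3]{Ta},
\begin{equation}\label{eq:fourier}
\Lambda(\widehat G)\subset\{(\zeta,-z);\ (z,\zeta)\in\Lambda(G)\}.
\end{equation}
We call a set $\Lambda$ \emph{positive} on an open set $\Omega$ if, near each
point of $\Lambda\cap\Omega$, it is contained in the graph
$\zeta=2\partial\varphi$ of a real analytic, strictly plurisubharmonic function.
For $\ell=0$ the condition is empty.

\section{Localization in modules over the Weyl algebra}

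We fix a scale and a sequence of seminormed modules over the Weyl algebra in $n$
variables.

\subsection{Frames and boxes}

A \emph{frame} is a family $w_1,\dots,w_{2\ell}$ obtained from
$z_1,\partial_1,\dots,z_n,\partial_n$ by finitely many \emph{moves} over $K(i)$
of the following kinds:
\begin{itemize}
\item an affine symplectic substitution;
\item a shear $w_{2j}\mapsto w_{2j}+(\partial_jp)(w_1,w_3,\dots)$, with $p$ a
polynomial;
\item the deletion of a pair $w_{2j-1},w_{2j}$, one of whose members is declared
\emph{frozen}.
\end{itemize}
Write $i'$ for the index paired with $i$. A \emph{box} is a frame with radii
$R_i\in K_{>0}$. We identify it with the polydisc $\{|w_i|<R_i\}$. Its
\emph{letters} are $x_i=w_i/R_i$, the \emph{area} of a pair is $R_iR_{i'}$, and
its \emph{volume} is $\prod R_i$.

A vector $u$ is \emph{$k$-localized} in the box if $\|u\|\neq0$ and
$\|Wu\|\le\|u\|$ for all words $W$ in the letters of length $|W|\le k$. We call
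$k$ the \emph{precision}. Since $\mathrm{ad}(w_{i'})^rw_i^r=\pm r!$, taking
$r=\lfloor k/2\rfloor$ gives
\begin{equation}\label{eq:unc}
R_iR_{i'}\ge k/12 .
\end{equation}
A \emph{descendant} of $u$ is a vector $Qu$ with $\|Qu\|\ge N^{-O(k)}\|u\|$,
where $Q$ is a polynomial in the frame, of degree $O(k)$ and with coefficients
$N^{O(k)}$.

All localized vectors below descend from one $k_0$-localized vector $u_0$, with
$k_0$ a positive power of $N$. We assume that for every frame element $w$ there
is $C$ such that
\begin{equation}\label{eq:bounded}
\|wy\|\le N^C\big(\|y\|+e^{-k_0^{3/2}}\|u_0\|\big)
\end{equation}
for all $y=Qu_0$, with $Q$ of degree $O(k_0)$ and coefficients $N^{O(k_0)}$. We
omit integer parts.

\begin{lem}\label{lem:zoom}
Let $u$ be $k$-localized. Let $w$ be a frame element, with partner $w'$, and let
$R,R'$ be their radii. Suppose that $\sigma$ and $k/\sigma^3$ exceed a positive
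power of $N$. Then $u$ has a descendant $u'$ satisfying one of the following.
\begin{enumerate}
\item[(a)] For some $p$ with $0<|p|\le3R$, the vector $u'$ is
$k/2\sigma^3$-localized in a box where $w$ is replaced by $w-p$. The radius of
$w-p$ is comparable to $|p|/\sigma$, and the other radii are $\lesssim$ the old
ones.
\item[(b)] $\|w'u'\|\le e^{-k/\log^5N}\|u'\|$, and $u'$ is $k/8$-localized for the
remaining pairs, with radii multiplied by $4$.
\end{enumerate}
\end{lem}
\begin{proof}
We may suppose $\|u\|=1$ and $[w',w]=1$. Put $M_1=k/\log^4N$, $M=M_1/\log^2N$ and
$s_1=M/R'$. Let $W$ run over the words of length $\le k/2$ in the letters other
than $w/R$, and set
\[
a_m=\max_W2^{-|W|}\|w^mWu\|\le R^m\qquad(m\le k/2).
\]

\emph{First case: $a_m>e^Ms_1^m$ for some $m\le M_1$.} Then $s_1<R$. Define a
convex function by $B(0)=0$ and
$B'(m)=\min(\log s_1+(m-M_1)_+/M_1,\ \log2R)$. Let $\nu$ maximize
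$\log a_m-B(m)$. The maximum is at least $M$, while
\[
\log a_m-B(m)\le\min(Cm\log N,\ CM_1\log^2N-m\log2).
\]
Hence $M/(C\log N)\le\nu\le C'M_1\log^2N$. Since $a_\nu\ge s_1^\nu$, a word $W_0$
realizing $a_\nu$ has length $O(\nu\log N)=o(k)$.

Put $s=e^{B'(\nu)}\in[s_1,2R]$, $J=k/\sigma^3$ and $A=\|(w/s)^\nu W_0u\|$. We
have $B''\le1/M_1$ and $J\sigma^2=o(M_1)$. So the choice of $\nu$ gives
\begin{equation}\label{eq:contact}
\|(w/s)^mWW_0u\|\le2^{|W|}e^{o(J)}A\qquad(|m-\nu|\le2J\sigma,\ |W|\le J).
\end{equation}
The polynomial $\pi(X)=(1+X+\dots+X^{\sigma-1})^J$ has a coefficient at least
$\sigma^J/J\sigma$, in some degree $\nu_0$. Let
$u_p=\pi(w/p)(w/p)^{\nu-\nu_0}W_0u$. Averaging over $|p|=s$, we find $p$ with
$\|u_p\|\ge\sigma^JA/J\sigma$.

For $i\le J$, the coefficients of $(1-X)^i\pi(X)$ have $\ell^1$-norm at most
$2^i\sigma^{J-i}$. Commuting $w'/R'$ past a polynomial in $w/s$ of degree
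$\le2\nu$ adds a term whose $\ell^1$-norm is larger by a factor at most
$2\nu/sR'=O(\log^4N)$. Thus \eqref{eq:contact} yields
\[
\|W(w-p)^iu_p\|\le(2s/\sigma)^i(\log^5N)^{|W|}e^{o(J)}\|u_p\|
\qquad(i+|W|\le J).
\]
Take as letters $\sigma(w-p)/2s$ and the other old letters divided by
$\log^5N$. The commutator of the first with its partner is at most
$\sigma/M\le1/J$. Reordering therefore gives
$\|Vu_p\|\le2^{|V|}e^{o(J)}\|u_p\|$ for all words $V$ of length $\le J$. A word
$V_0$ maximizing $4^{-|V|}\|Vu_p\|$ has length $o(J)$, and $u'=V_0u_p$ satisfies
(a).

\emph{Second case: $a_m\le e^Ms_1^m$ for all $m\le M_1$.} Put $L=M_1/2$ and
\[
y_i=\sum_{l=0}^{L-i}\frac{(-1)^l}{i!\,l!}w^lw'^{\,l+i}u .
\quad\text{Then}\quad
u=\sum_{i=0}^Lw^iy_i,\qquad
w'y_i=\pm\frac{w^{L-i}w'^{\,L+1}u}{i!\,(L-i)!}.
\]
We have $\|w^iy_i\|\le e^{3M}(2M)^i/i!$, so $\|w^iy_i\|\ge1/(60M)$ for some
$i<30M$. By \eqref{eq:bounded}, $\|y_i\|\ge N^{-CM}$. For a word $W$ of length
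$\le k/4$ in the remaining pairs, the hypothesis gives
\[
\|Wy_i\|\le2^{|W|}N^{CM},\qquad\|Ww'y_i\|\le2^{|W|}e^{-L}.
\]
A word $W_0$ maximizing $4^{-|W|}\|Wy_i\|$ has length $O(M\log N)=o(L)$, and
$u'=W_0y_i$ satisfies (b).
\end{proof}

Let $\lambda$ be a linear form in the letters with bounded coefficients. Let $a$
be at most the area of every pair occurring in $\lambda$. The time one flow of the
Hamiltonian $\delta a\lambda^r$ is a composition of moves. It has the form
\begin{equation}\label{eq:shear}
x_i\mapsto x_i+O(\delta)\,\lambda(x)^{r-1},
\end{equation}
both on coordinates and on operators. For $|\delta|\le1$, it and its inverse
preserve localization, up to bounded factors in the radii and in the precision.
The same holds for small homothetic boxes centred at corresponding points.

\begin{lem}\label{lem:straight}
Let $f$ be a polynomial with coefficients $O(N^{-c})$, $c>0$. Suppose that it
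involves only pairs whose area is at least that of the pair of $x_i$. For every
$C$ there is a finite composition of maps \eqref{eq:shear}, in the same pairs and
with $\delta=O(N^{-c})$, after which $x_i+f$ is the $i$-th coordinate up to a
polynomial with coefficients $O(N^{-C})$.
\end{lem}
\begin{proof}
Write a primitive of $f$ in $x_{i'}$ as a combination of powers of fixed linear
forms. Multiply by $\pm R_iR_{i'}$ and compose the flows of the terms. This
replaces $f$ by a polynomial with coefficients $O(N^{-2c})$. Repeat.
\end{proof}

\subsection{Avoiding a hypersurface}

Fix an integer $\mu\ge10$ and a small rational $c>0$. Put $\rho_0=N^{-c}$,
$\rho_m=\rho_{m-1}^{2\mu}$ and $\rho_*=\rho_{2\ell}$. For a given box,
$\Delta(x^0,r)$ denotes the polydisc $\{|x_i-x_i^0|<r\}$. The constant $B$ below
depends only on $n$. We always suppose $k\rho_*^B\ge N^c$.

\begin{prop}\label{prop:avoid}
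Let $u$ be $k$-localized, and let $P(x)\ne0$ be a polynomial over $K(i)$. Then $u$
has a descendant satisfying one of the following.
\begin{enumerate}
\item[(A)] For some $\rho\in\{\rho_0,\dots,\rho_*\}$, it is $k\rho^B$-localized,
after some moves, in a box whose volume is $\lesssim\rho^\mu$ times the given one.
\item[(B)] After some moves, it satisfies Lemma \ref{lem:zoom}(b) for a precision
$\ge k\rho_*^B$, in a box whose volume is $\lesssim$ the given one.
\item[(C)] It is $k\rho_*^B$-localized in a polydisc $\Delta(x^0,\rho_*^2)$ with
$|x^0|\le\rho_*^{-1}$, and $P$ has no zero on $\Delta(x^0,\rho_*)$.
\end{enumerate}
\end{prop}
\begin{proof}
We stop with (B) as soon as Lemma \ref{lem:zoom} gives (b). Otherwise that lemma
divides any radius by $\sigma$, at the cost of a factor $2\sigma^3$ in precision.

Order the pairs by decreasing area and put $P_{2\ell}=P$. Given
$P_m(x_1,\dots,x_m)$, consider $(x_m-\rho_0^{-1/4})P_m$ as a polynomial in $x_m$.
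Let $P_{m-1}$ be the product of its leading coefficient and the discriminant of
its squarefree part. We construct, by induction on $m$, a vector which is
$k\rho_m^B$-localized in some $\Delta(x^0,\rho_m^2)$, with $P_m\ne0$ on
$\Delta(x^0,\rho_m)$. For $m=0$ it suffices to shrink all the radii.

Suppose this is done for $m-1$, and write $\rho=\rho_{m-1}$. On
$\Delta(x^0,\rho)$ the roots $y_0=\rho_0^{-1/4},y_1,\dots,y_D$ are everywhere
distinct holomorphic functions of $x_1,\dots,x_{m-1}$. The pluriharmonic
functions $\log|y_l-y_{l'}|$ are $O(\log N)$ on $\Delta(x^0,\rho/2)$, because
the roots are semialgebraic over $K$. By Cauchy's inequalities,
\begin{equation}\label{eq:parallel}
y_l-y_{l'}=\mathrm{const}\cdot(1+g_{ll'}),
\end{equation}
where $g_{ll'}$ agrees, up to any power of $N^{-1}$, with a polynomial in
$(x-x^0)/\rho^2$ whose coefficients are $O(\rho^{1/2})$.

Shrink the radius of $x_{m'}$ to $\rho^5$, and enlarge the radius of $x_m$ to
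$r=1$. The pair of $x_m$ now has smaller area than the preceding pairs. Put
$Y_l=x_m-y_l$. We run a loop, at each stage of which the $m$-th letter
$\tilde x_m$ satisfies, up to an error $\rho^{10\mu}$,
\[
Y_{l_0}=p+r\tilde x_m\quad\text{for some }l_0,\qquad|p|\lesssim\rho^{-1/4}r.
\]
At the start $l_0=0$. Let $\ep>0$ be small in terms of $c$, $D$ and the degrees
of the polynomials used. These degrees do not depend on $\ep$.

Suppose that $|Y_l|\le N^\ep r$ at the centre of the current box. By
\eqref{eq:parallel}, $Y_l=p_l+r(\tilde x_m+f)$ up to a negligible error, where $f$
has coefficients $\lesssim\rho^{1/4}$. Remove $f$ by Lemma \ref{lem:straight}.
Regard $p_l+r\tilde x_m$ as a variable of radius $2N^\ep r$, and apply Lemma
\ref{lem:zoom} to it with $\sigma=N^{2\ep}$. We get a new stage with $l_0=l$, a
radius $r'\lesssim N^{-\ep}r$, and $|p|$ comparable to $N^{2\ep}r'$. Later stages
change the central value of $Y_l$ by $\lesssim N^\ep r'$, so $l$ is never selected
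again. The loop thus has at most $D$ steps and costs at most a factor $\rho$ in
precision. If $r\le\rho^\mu$ at some stage, we have (A).

Otherwise the loop ends with $|Y_l|>N^\ep r>N^\ep\rho^\mu$ at the centre, for all
$l$. Shrink all radii by the factor $\rho^{5\mu}$, and undo the moves of the loop
in reverse order. We obtain a vector localized in some $\Delta(x^1,\rho^{4\mu})$,
with $|Y_l(x^1)|\ge\rho^\mu$ for all $l$. On $\Delta(x^1,\rho^{2\mu})$ the root
$y_l$ varies by at most $\rho^{2\mu-2}|y_l-y_0|$, so no $Y_l$ vanishes there. The
cost in precision is a power of $\rho_m$ which depends only on $n$. This
completes the induction.
\end{proof}

\subsection{Positive boxes}

\begin{lem}\label{lem:positive}
Let $\Lambda\subset\C^{2\ell}$ be closed, semialgebraic over $K$ and isotropic for
$\Re\omega$. One can choose $P$ so that in case (C) a further descendant either
satisfies (B) or has the following property. After an affine symplectic move, it
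is $k\rho_*^B$-localized in a box, and $\Lambda$ is positive on this box dilated
by $\rho_*^{-1}$.
\end{lem}
\begin{proof}
Let $\Lambda^\circ$ be the set where $\Lambda$ is a totally real Nash manifold of
dimension $2\ell$. On each stratum of $\Lambda\setminus\Lambda^\circ$ the forms
$dx_i$ are $\C$-linearly dependent. Hence the $x_i$ are algebraically dependent
there, and $\Lambda\setminus\Lambda^\circ$ lies in a complex hypersurface. On
$\Lambda^\circ$ each $\bar x_i$ is algebraic over the field of rational functions
of $x$. Choose a squarefree equation $E_i(x,\bar x_i)=0$, with $E_i(x,y)$
divisible by $y$. Let $P$ vanish on the hypersurface above, and on the zeros of
the leading coefficients and discriminants of the $E_i$.

Write $\rho=\rho_*$. In case (C), near each of its points in $\Delta(x^0,\rho)$,
the set $\Lambda$ has equations $\bar x_i=f_i(x)$, where $f_i$ is one of the
holomorphic roots of $E_i$. As before, the logarithm of a difference of two
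distinct roots has $j$-th derivatives $O(\rho^{-j}\log N)$. Recall that $0$ is a
root.

Localize further in some $\Delta(x^1,\rho^{50})$. Consider the roots $f_i$ which
occur at points of $\Lambda\cap\Delta(x^1,\rho^{30})$; if there are no such
points we are done. These roots have gradient $O(\rho^{-3})$ and Hessian
$O(\rho^{-4})$. Two of them, for the same $i$, differ by $O(\rho^{27})$, so their
gradients differ by $O(\rho^{25})$. Therefore all tangent planes of $\Lambda$ in
this polydisc have the form $\bar x=(S+O(\rho^{25}))x$. Here $S=O(\rho^{-3})$
corresponds to one fixed tangent plane $T$.

The form $\omega|_T$ is purely imaginary and non-degenerate. Choose an
orthonormal basis of $T$ which puts it in normal form, and let $x''$ be the
associated complex coordinates centred at $x^1$. Then $T=\R^{2\ell}$ and
$\omega=i\sum A_{2j}\,dx''_{2j}\wedge dx''_{2j-1}$, with $A_{2j-1}=A_{2j}>0$. Our
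vector is localized in $\{|x''_i|<\rho^{45}\}$.

The other tangent planes have equations $\Im x''=E\Re x''$, with $E=o(1)$. Since
they are Lagrangian, $A_i|E_{ij}|=A_j|E_{j'i'}|$. In the Darboux coordinates
$(iA_j)^{1/2}x''_j$ the entries of $E$ thus become
\[
(A_i/A_j)^{1/2}|E_{ij}|=|E_{ij}E_{j'i'}|^{1/2}=o(1).
\]
A fixed linear symplectic map in each pair sends $T$ to $\{\zeta=\bar z\}$. All
nearby Lagrangian planes are graphs of strictly plurisubharmonic quadratic forms,
whence the result.
\end{proof}

\begin{thm}\label{thm:loc}
Suppose that to every finite sequence of moves is attached a set $\Lambda$ as in
Lemma \ref{lem:positive}. Suppose that an affine symplectic move replaces
$\Lambda$ by a subset of its image. Then there are a sequence of moves, a
precision $k\in[k_0^{1/2},k_0]$ and a descendant $u$ of $u_0$ such that:
\begin{enumerate}
\item[(i)] $u$ is $k$-localized in a box, and $\Lambda$ is positive on this box
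dilated by a positive power of $N$;
\item[(ii)] $\|w'u\|\le e^{-k\log^2N}\|u\|$ for every frozen element $w'$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:avoid} and Lemma \ref{lem:positive} repeatedly. In
case (A), start again from the new box. In case (B), delete the pair, freeze
$w'$, divide the precision by $\log^8N$ and start again. Later operators commute
with $w'$, so (ii) follows from \eqref{eq:bounded}. We stop when (i) holds, which
is automatic for $\ell=0$.

By \eqref{eq:unc} all volumes lie between $1$ and $N^C$, where $C$ depends only on
the first box. Hence (A) occurs at most $1+C/\mu c$ times, and these occurrences
cost together a factor $\gtrsim N^{-BC/\mu}$ in precision. Cases (B) and (C)
occur at most $n+1$ times, and each costs at most $N^{-Bc(2\mu)^{2n}}$. It remains
to choose $\mu$ large and then $c$ small.
\end{proof}

\section{Vanishing of the Dolbeault complex of order zero}

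This section is devoted to the following statement.

\begin{thm}\label{thm:main}
Let $F$ be constructible with compact support on $\C^n$, with $\Ext^j(F,\O)=0$ for
$j>q$. Put $\kappa=n-q$. Then $H^j\bG(F)=0$ for $j<\kappa$, and
$H^\kappa\bG(F)$ is Hausdorff. Equivalently, $H^j\mathbf T^0(F)=0$ for $j>q$.
\end{thm}

The equivalence is the duality between DFS and FS spaces. We fix a resolution
$\cL$ of $F$. For a given scale, put $A=\Kos(\db;\D(\cL))$ and
$\widehat A=\Kos(\db;\widehat\D(\cL))$, and write $d$ for all the total
differentials. The heart of the proof is the following assertion, for
$j<\kappa$:
\begin{equation}\tag{$E_j$}
\text{for every scale, }H^j(\widehat A/A)\text{ is almost zero.}
\end{equation}
It is trivial for $j\ll0$. We prove it by induction in Subsection
\ref{ss:estimate}, and deduce the theorem in Subsection \ref{ss:end}.

We shall use two formal consequences of $(E_i)$ for $i<j$. Let $\rho\le\rho'$ have
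logarithms bounded by a power of $N$.
\begin{enumerate}
\item[(F1)] $H^i(\rho'A/\rho A)$ is almost zero for $i<j$, and
$H^j(\rho'A/\rho A)\to H^j(\widehat A/\rho A)$ is almost injective. The same holds
for complexes of polynomials with coefficients in $\widehat A$, with a weight on
each monomial: argue coefficientwise.
\item[(F2)] For commuting endomorphisms $T$ of such a quotient complex $V$, the
edge map from $H^j\Kos(T;V)$ to the common kernel of $T$ on $H^jV$ is almost
bijective.
\end{enumerate}

\subsection{Control of the supports}

The primitives given by $(E_j)$ may be supported closer to the boundary than the
data. The next lemma bounds this loss.

\begin{lem}\label{lem:support}
Assume $(E_i)$ for $i<j$. Given $C_0$ and $C\ge C_0+3$, there is $C_1\ge C_0$,
independent of the scale, with the following property. For $u$ of degree $j$, put
\[
\|u\|_*=\inf_w\big(|u-dw|_{C_1}+e^{-N^2}|w|_{C_1}\big).
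\]
Let $m\le N$ and $e^{-N}\le\rho\le e^N$. Suppose that $|u|_{C_0}\le e^m\rho$,
$|du|_{C_0}\le\rho$, and $N^{-C|\alpha|}\partial^\alpha u\in d\widehat A+\rho A$
for $|\alpha|\le m$. Then $\|u\|_*\le e^{N^\eta}\rho$ for all $\eta>0$.
\end{lem}
\begin{proof}
Let $\cL^r\subset\cL$ be obtained by replacing each $U$ with
$\{x\in U;\ \mathrm{dist}(x,\partial U)>r\}$. Put $Q^r=\cL/\cL^r$ and take
$r=N^{-C_0}/2$. Let $\mathbb B$ be the closed polydisc of radius $\ep=N^{-C}/2$.
For a complex $Q$, let $Q_{\mathbb B}=Q*\C_{\mathbb B}$; its stalks are
$R\Gamma(x+\mathbb B;Q)$.

We claim that $(Q^r)_{\mathbb B}\to Q^\delta$ is zero for $\delta$ a fixed power
of $r\ep$. Indeed $\varinjlim_{\delta\to0}Q^\delta=0$, so the finite dimensional
cohomology of $Q^r$ on a compact polydisc dies in some $Q^\delta$. Using finitely
many intermediate polydiscs, we see that
$(Q^r)_{\mathbb B}\to(Q^\delta)_{\mathbb B/2}$ is zero on cohomology sheaves for
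small $\delta$. This condition is semialgebraic in $(r,\ep,\delta)$. A composition
of a bounded number of such morphisms is zero, which proves the claim.

Let $\bar\D=e^{3N}\D/\rho\D$. The polynomial
$\mathbf u=\sum_{|\alpha|\le m}b^\alpha\partial^\alpha u/\alpha!$ is killed by $d$
and by $\partial_b-\partial_z$, modulo $\rho\D$. By (F1) and (F2),
$e^{-N^\eta}\mathbf u$ is exact in the Koszul complex of
$\partial_b-\partial_z$. By Lemma \ref{lem:D}(ii), in the coordinates $(b,z+b)$,
\[
\Kos\big(\db_z,\db_b,\partial_b-\partial_z;\bar\D(Q\boxtimes\C_{\mathbb B})\big)
\simeq\Kos\big(\db;\bar\D(Q_{\mathbb B})\big).
\]
Thus $e^{-N^\eta}\mathbf u$ defines a class for $(\cL^r)_{\mathbb B}$ which
vanishes for $\cL_{\mathbb B}$. It is the coboundary of a class for
$(Q^r)_{\mathbb B}$. By the claim, its value $e^{-N^\eta}u$ at $b=0$ is exact in
$\Kos(\db;\bar\D(\cL^\delta))$.

It remains to fix the bounds on the derivatives. Convolve with a product $\chi$ of
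radial Gevrey-2 bump functions at scale $\delta/2n$. We have
$u-\chi*u=d(h*u)+h*du$, where $h$ is a bounded measure with equally small support.
This gives the estimate.
\end{proof}

\subsection{Models}

\begin{lem}\label{lem:top}
For every polynomial $h$ on $Y=\C^n\times\C^m$, one has
\[
R\Gamma_c(\{\Re h\ge0\};F\boxtimes\C_{\C^m})\in D^{\ge\kappa+m}.
\]
\end{lem}
\begin{proof}
Denote the inverse images of $F$ again by $F$. Let $H=\{\Re s<0\}\subset\C$ and
$V=h^{-1}(H)$. The Fr\'echet complex computing $R\mathrm{Hom}(F,\O)$ is exact in
degrees $>q$. By nuclearity this remains true after tensoring with
$\O(\C^m\times H)$, and the cocycles of degree $q$ which are polynomial in $s$ are
dense. Now $V$ is the hypersurface $s=h$ of $Y\times H$. Hence
$\Ext^j(V;F,\O)=0$ for $j>q$, and $\Ext^q(Y;F,\O)$ has dense image in
$\Ext^q(V;F,\O)$.

By the holomorphic de Rham resolution, $\Ext^j(\,\cdot\,;F,\C)$ vanishes on $Y$
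and on $V$ for $j>n+m+q$. In degree $n+m+q$ the restriction map has dense image
and finite dimensional target, so it is onto. The statement follows by
Poincar\'e--Verdier duality.
\end{proof}

Fix $\ep,k\in K_{>0}$, with $k\le N$. Put $\bar\D=e^k\D/e^{-k}\D$,
$\mathbb B=\{b\in\C^n;\ |b_i|\le\ep N\}$ and $\psi(b)=|b|^2/\ep^2$. The variable
$b$ serves to cut off high frequencies.

A \emph{model} consists of an affine surjection
$\pi:\C^e_y\times\C^\ell_z\to\C^n$ and a polynomial $h(y,z)$, both over $K(i)$.
Let $m=e+\ell-n$. Let $F'$ be the inverse image of $F$ by
$(b,y,z)\mapsto\pi(y,z)-b$, restricted to $b\in\mathbb B$. With
$p(b,y,z,t)=(z,t)$, put
\begin{align*}
G&=Rp_!\big(F'\otimes\C_{\{t\ge\Re h+\psi\}}\big)[m],\\
\sK&=\Kos\big(\partial_b,\db_b,\partial_y,\db_y,\db_z;\
e^{\Re h+\psi}\bar\D(F')\big)[m].
\end{align*}
The operators $z,\partial_z$ act on $\sK$. Lemma \ref{lem:top}, applied for each
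$b$, gives
\begin{equation}\label{eq:top}
R\Gamma_c(\{t\le\Re h'\};G)\in D^{\ge\kappa}\quad
\text{for every polynomial }h'(z).
\end{equation}

The \emph{initial model} has $e=0$, $\pi=\mathrm{id}$ and $h=0$. We call its
complex $\sK_0$.

\begin{lem}\label{lem:moves}
To a sequence of moves one can attach a model such that $\sK$ is isomorphic to the
Koszul complex of the frozen elements on $\sK_0$. The isomorphism holds in the
derived category of modules over the Weyl algebra, with $z,\partial_z$
corresponding to the final frame. It is natural with respect to additional
variables. The sets $\Lambda(G)$ satisfy the hypothesis of Theorem \ref{thm:loc}.
\end{lem}
\begin{proof}
All moves are generated by four operations. An affine change of $z$ needs no
comment. A shear replaces $h$ by $h+p(z)$, and the isomorphism is multiplication
by $e^p$. Freezing $\partial_{z_1}$ amounts to counting $z_1$ among the variables
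$y$. The Fourier transform counts all of $z$ among the $y$, introduces new
variables $z'$, and replaces $h$ by $h-z\cdot z'$. The assertion on $\Lambda(G)$
follows from \eqref{eq:fourier}.

Only the Fourier isomorphism needs a proof, and we may treat one variable at a
time. Let $W=e^{\Re h+\psi}\bar\D(U)$, and let $W'$ be the same space for
$U\times\C_{z'}$. After factoring out $e^{-zz'}$, we have to compare $W[-1]$ with
$\Kos(\db_{z'},\partial_z-z';W')$.

By the Cauchy transform, $\db_{z'}$ is injective on $W'$. The moments
$\mu_l=\int z'^{\,l}u$ identify its cokernel with the families $(\mu_l)_{l<2k}$
such that $N^{-Cl}\mu_l\in e^{k+\Re h+\psi}\D(U)$ for some $C$, modulo those
satisfying the same condition with $e^{-k}$ in place of $e^k$. Higher moments
automatically satisfy the latter condition. The operator $\partial_z-z'$ becomes
$(\mu_l)\mapsto(\partial_z\mu_l-\mu_{l+1})$. Since $\partial_z^l$ costs a factor
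$N^{Cl}$ for $l\le2k$, this operator is onto, and $\mu_0$ identifies its kernel
with $W$.

For linearity, use the maps $W'\to\prod_{l\in\mathbb N}W\leftarrow W$ given by the
moments and by $w\mapsto(\partial_z^lw)$. They intertwine $z',\partial_{z'}-z$
with $\partial_z,-z$. By the above, they induce quasi-isomorphisms to
$\Kos(\partial_z-z';\prod W)$, up to the shift.
\end{proof}

\subsection{Vanishing over a positive box}

Consider a model and a box satisfying \eqref{eq:unc}. Let $R_j$ and $R'_j$ be the
radii of $z_j$ and $\partial_{z_j}$. Put $c=1/100n$ and
\[
\A=\{a=(\xi,\beta);\ |\xi_j|\le ck/R_j,\ |\beta_j|\le ck/R'_j\}.
\]
Form $\sK$ with $F'\boxtimes\C_\A$ in place of $F'$. Let $\sK(\A)$ be the Koszul
complex, on the result, of the commuting operators
\begin{equation}\label{eq:flat}
\db_a,\qquad\partial_\xi-z,\qquad\partial_\beta-\partial_z+\xi .
\end{equation}
These are the equations formally satisfied by
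$e^{\xi\cdot z}e^{\beta\cdot\partial}u$.

\begin{prop}\label{prop:vanish}
Suppose that $\Lambda(G)$ is positive on the box dilated by a positive power of
$N$. Then evaluation at $a=0$ induces the zero map $H^j\sK(\A)\to H^j\sK$ for
$j<\kappa$.
\end{prop}
\begin{proof}
Steps 1 and 2 take place at almost every fixed value $s_\lambda$ of the
parameter.

\emph{Step 1.} Consider a covector of $SS(G)$ over the dilated box. Near it,
$SS(G)$ is contained in the conormal bundle of a hypersurface $t=\varphi(z)$, with
$\varphi$ strictly plurisubharmonic. By \cite[Proposition 6.6.1]{KS}, $G$ is
microlocally isomorphic to $M\otimes\C_{\{t\ge\varphi\}}$, for a complex of vector
spaces $M$. We claim that $M\in D^{\ge\kappa}$.

Choose a quadratic polynomial $h'$ such that $\varphi-\Re h'$ has a non-degenerate
local minimum, equal to $0$, at our point. Put $f=t-\Re h'$. The point is isolated
in the support of $R\Gamma_{\{f\ge0\}}(G)|_{\{f=0\}}$, and the stalk there is $M$.
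Compactifying $f$, we see that $M$ is a direct summand of
$R\Gamma_c(\{-\delta<f\le0\};G)$ for small $\delta$. This complex lies in
$D^{\ge\kappa}$ by \eqref{eq:top}.

\emph{Step 2.} Define $G^w$ like $G$, but with the condition
$-k\le t-\Re h-\psi<k$. Put
\[
\mu(a,z',t)=(z,\ t+\Re\xi\cdot z),\qquad z=z'-\beta .
\]
Let $G_\A$ be the direct image along $\A$ of $\mu^{-1}G^w$. Let $\A'=2^{-r}\A$,
with $r$ an ordinary integer. We claim that $G_{\A'}\to G_{\A'/2}$ is zero on the
cohomology sheaves of degree $<\kappa$.

Fix $z'$ and let $\mathcal F$ be the restriction of $\mu^{-1}G$ to
$\mathrm{int}\,\A'\times\R$. Choose a bump function $\chi$ at the scale of $\A'$,
supported in its interior and equal to $1$ near $\A'/2$. Put
$U_s=\{t<t_0+2ks\chi(a)\}$ for $0\le s\le1$. The map on stalks at $(z',t)$ factors
through $R\Gamma_{U_1\setminus U_0}(U_1;\mathcal F)$, for $t_0$ slightly larger
than $t-k$. So it suffices to show that this complex lies in $D^{\ge\kappa}$.

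For fixed $z'$ the map $\mu$ is a submersion. It pulls
$dt-\Re(\zeta\cdot dz)$ back to
$dt+\Re(z\cdot d\xi+(\zeta-\xi)\cdot d\beta)$. If this equals $dt-2ks\,d\chi$, then
$z_j=O(R_j)$ and, by \eqref{eq:unc}, $\zeta_j=O(R'_j)$. By Step 1, at all these
covectors $\mathcal F$ is microlocally of the form
$M\otimes\C_{\{t\ge\tilde\varphi\}}$, with $M\in D^{\ge\kappa}$ possibly zero.

It follows that, for $s<1$, the stalks of $R\Gamma_{U_1\setminus U_s}\mathcal F$
lie in $D^{\ge\kappa}$ along the compact set
$Z_s=\partial U_s\cap(\operatorname{supp}\chi\times\R)$. This includes the points
where $\chi=0$. There $U_1$ and $U_s$ have the same conormal $dt$, so the stalk
again depends only on the microlocal type of $\mathcal F$.

Now argue by induction on $i<\kappa$, for all $U_s$ at once. Take a class in
$H^i_{U_1\setminus U_0}$, and let $s$ be the supremum of the $s'$ such that it
vanishes on $U_{s'}$. It vanishes on $U_s$, by the Mittag-Leffler theorem and the
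vanishing in degree $i-1$. If $s<1$, it comes from $H^i_{U_1\setminus U_s}$. Any
such class vanishes near $Z_s$, hence on $U_{s'}$ for some $s'>s$. So $s=1$, and
the claim follows.

\emph{Step 3.} Composing a bounded number of these maps, we find that
$G_\A\to G_{\{0\}}$ factors through $\tau^{\ge\kappa}G_\A$. The substitution
$U(a,z)=e^{\xi\cdot z}\tilde U(a,z+\beta)$ turns \eqref{eq:flat} into the de Rham
operators in $a$. Lemma \ref{lem:D} then gives
\[
\sK(\A)\simeq\Kos\big(\db,\partial_t+1;\D(G_\A)\big)[1],
\]
and likewise for $\{0\}$ in place of $\A$. Evaluation factors through
$\sK(\{0\})$. It therefore suffices to show that
$\Kos(\db,\partial_t+1;\D(\tau^{\ge\kappa}G_\A))$ has no cohomology in degrees
$\le\kappa$. This holds if $\partial_t+1$ is injective on $\D(\mathcal S)$, where
$\mathcal S=H^\kappa G_\A$.

On each $t$-line, $\mathcal S$ is a direct sum of sheaves $\C_{[t_1,t_2)}$. So it
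has no non-zero section with compact support there. By Lemma \ref{lem:D}(ii),
$\partial_t$ is injective on $\D(\mathcal S)$. Suppose $(\partial_t+1)u=0$.
Multiply $u$ by a nowhere vanishing multiplier equal to $e^{t-N^C}$ near its
support. The product is killed by $\partial_t$, so it is zero. Then $u=0$ by Lemma
\ref{lem:D}(i).
\end{proof}

\subsection{The asymptotic estimate}\label{ss:estimate}

\begin{prop}
Assertion $(E_j)$ holds for all $j<\kappa$.
\end{prop}
\begin{proof}
Assume $(E_i)$ for $i<j$, and suppose that $(E_j)$ fails. Then there are
$\theta>0$ and $v\in\widehat A^j$ with $dv\in A$ and
$v\notin d\widehat A+e^{N^\theta}A$. After replacing $N$ by a power and decreasing
$\theta$, we may suppose that $\theta<1/2$, $|v|_{C_0}\le e^{N/10}$ and
$|dv|_{C_0}\le N^{C_0}$.

\emph{The module.} Take $\ep=N^{-C_0-6}$. Let $\|\cdot\|_*$ be given by Lemma
\ref{lem:support} for the exponents $C_0+2$ and $C_0+7$. Set
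\[
\omega_\alpha=\sup_{\mathbb B}|b^\alpha|e^{-\psi}/\alpha!\,,\qquad
\|y\|=\max_{|\alpha|\le N}\omega_\alpha\|\partial^\alpha y\|_* .
\]
In one variable $\omega_l=(\ep^2l/2e)^{l/2}/l!$. Hence, for
$|\alpha|+|\gamma|\le N+1$,
\begin{equation}\label{eq:omega}
(\ep/N)^{|\gamma|}\omega_\alpha\le\omega_{\alpha+\gamma}
\le\ep^{|\gamma|}\omega_\alpha .
\end{equation}

Give $z_i$ and $\partial_i$ the radius $N^{C_0+4}$. A word $W$ of length $\le3N$
then has norm at most $e^{-|W|}$ from $|\cdot|_{C_0}$ to $|\cdot|_{C_0+1}$.
Maximizing $\|Wv\|$ over $|W|\le N$, we get a vector $u_0=W_0v$ with
$\|u_0\|\ge e^{N^\theta}$. It is $k_0$-localized for $k_0=N^{\theta/2}$. Every
$y=Qu_0$ as in \eqref{eq:bounded} satisfies
\begin{equation}\label{eq:crude}
\omega_\alpha|\partial^\alpha y|_{C_0+2}\le e^{N/5-|\alpha|},\qquad
\omega_\alpha|\partial^\alpha dy|_{C_0+2}\le N^{O(k_0)}
\qquad(|\alpha|\le N+1).
\end{equation}
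Now \eqref{eq:bounded} follows from \eqref{eq:omega} and \eqref{eq:crude}.

Apply Theorem \ref{thm:loc} to the sets $\Lambda(G)$ of Lemma \ref{lem:moves},
which do not depend on $k$. We get a model, a box, a precision $k$ and a vector
$u$ with $\|u\|\ge e^{N^\theta/2}$. Write $(\mathsf z,\mathsf D)$ for the final
frame, and put $\bar u=u/\|u\|$.

\emph{The cocycle.} Let $\cP$ be the complex of polynomials in $(b,a)$, of degree
$O(N)$, with coefficients in $\widehat A$. Let $\cP_\rho$ consist of those whose
coefficient of $b^\alpha a^\gamma$, multiplied by
$\sup_{\mathbb B\times2\A}|b^\alpha a^\gamma|e^{-\psi}$, lies in $\rho A$. The Weyl
algebra acts on $\cP_\rho$ by $z+b$ and $\partial_z$, and commutes with
$\partial_b-\partial_z$. In the coordinates $(b,z+b)$ these are the operators of
the initial model.

Put $Ty=\sum_{|\alpha|\le N}b^\alpha\partial^\alpha y/\alpha!$. If $\|y\|\le\rho$
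with $\rho\ge e^{-N}$, then $Ty\in d\cP+\cP_\rho$. By \eqref{eq:crude}, up to
errors of size $e^{-N/2}$, the map $T$ commutes with the frame elements, and $Ty$
is killed by $\partial_b-\partial_z$. Consider
\[
U=\sum_{|\gamma|+|\delta|<k}\frac{\xi^\gamma\beta^\delta}{\gamma!\,\delta!}\,
T(\mathsf z^\gamma\mathsf D^\delta\bar u).
\]
By \eqref{eq:crude}, $dU\in\cP_{e^{-k}}$. Since $\bar u$ is $k$-localized,
$U\in d\cP+\cP_{e^k}$.

The operators \eqref{eq:flat}, written for the frame $(\mathsf z,\mathsf D)$,
leave only terms of top degree in $a$. Modulo $d\cP$, these are bounded by
$N^C(4nck)^k/k!\le e^{-k}$. The frozen elements send $U$ to $d\cP+\cP_{e^{-k}}$,
by Theorem \ref{thm:loc}(ii) and \eqref{eq:bounded}. So does
$\partial_b-\partial_z$.

By (F1) and (F2), for every $\eta>0$ the class of $e^{-N^\eta}U$ comes from a
class of degree $j$ in the Koszul complex of all these operators on
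$\cP_{e^k}/\cP_{e^{-k}}$. By Lemma \ref{lem:moves} it maps to a class in
$H^j\sK(\A)$.

\emph{The contradiction.} By Proposition \ref{prop:vanish}, the value of this
class at $a=0$ vanishes. Take the component of Koszul degree zero. We find that,
on $\mathbb B$, the family $e^{-N^\eta}T\bar u$ is the sum of a smooth family of
$d$-exact cochains and a family in $e^{\psi-k}A$. Apply Cauchy's formula on the
torus where $|b^\alpha|e^{-\psi}$ is maximal. This gives
\[
\omega_\alpha\partial^\alpha u\in d\widehat A+\rho A\quad(|\alpha|\le N),
\qquad\rho=e^{N^\eta-k}\|u\|.
\]
Let $\alpha$ realize $\|u\|$. Then $|\alpha|\le N/2$ by \eqref{eq:crude}. By
\eqref{eq:omega} and \eqref{eq:crude}, Lemma \ref{lem:support} applies to
$\omega_\alpha\partial^\alpha u$ with $m=N/2$. It yields
$\|u\|\le e^{2N^\eta-k}\|u\|$. Since $k\ge N^{\theta/4}$, this is absurd for small
$\eta$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

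\begin{proof}[Proof of Theorem \ref{thm:main}]
From now on $N$ is an ordinary large integer. Since $(E_j)$ holds for every scale,
we have the following statement for $j<\kappa$. Given $C$ and $\eta$, there is $C'$
such that for $N\ge C'$ and $e^{-N}\le\rho\le1$,
\begin{equation}\label{eq:final}
|u|_C\le e^{N^C},\ \ |du|_C\le\rho\quad\Longrightarrow\quad
\exists w:\ |w|_{C'}\le e^{N^{C'}},\ \ |u-dw|_{C'}\le e^{N^\eta}\rho .
\end{equation}
Write $\bG=\bG(F)$, with Banach steps $\bG_m$. Let $y\in\bG_m^j$, with
$j\le\kappa$. Suppose that for all large $N$ there is $w_N$ such that
\begin{equation}\label{eq:approx}
|w_N|_C\le e^{N^C},\qquad|y^{(N)}-dw_N|_C\le e^{-N^a}.
\end{equation}
By Lemma \ref{lem:gevrey}, $d(w_{N+1}-w_N)$ is then bounded by $e^{-N^{a'}}$ for
some $a'>0$. By \eqref{eq:final} in degree $j-1$, it equals $dw'_N$, with
$|w'_N|_{C'}\le e^{-N^{a'/2}}$. Hence $y=d(w_{N_0}+\sum w'_N)$ belongs to
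$d\bG_{m'}$, where $m'$ depends only on $m$, $a$ and $C$.

If $j<\kappa$ and $dy=0$, then \eqref{eq:approx} follows from \eqref{eq:final}
applied to $y^{(N)}$. Thus $H^j\bG=0$.

Now let $j=\kappa$, and suppose that $y\in\bG_m^\kappa$ equals $dv$ for some
$v\in\bG^{\kappa-1}$. If $M$ is a large enough power of $N$, then
$y^{(N)}-dv^{(M)}\in e^{-N^a}A$, where $a\in(0,1)$ depends only on $m$. Hence
$\partial^\alpha y^{(N)}\in d\widehat A+e^{-N^a/2}A$ for $|\alpha|\le N^{a/2}$.
Lemma \ref{lem:support} gives $\|y^{(N)}\|_*\le e^{-N^{a/3}}$. This holds for every
scale, hence for all large $N$. We obtain \eqref{eq:approx} with constants which
depend only on $m$. Therefore
\[
\bG_m^\kappa\cap d\bG\subset d\bG_{m'}\quad\text{for some }m'.
\]

Let $V_l$ be the Banach space image of $\bG_l^{\kappa-1}$ in
$\bG^{\kappa-1}/\ker d$. The spaces $\{v\in V_l;\ dv\in\bG_m\}$ coincide for $l=m'$
and $l=m'+1$, so their graph norms are equivalent. The map $V_{m'}\to V_{m'+1}$ is
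compact and $d$ is injective on $V_{m'+1}$. It follows that
$\|v\|_{V_{m'+1}}\le C\|dv\|_{\bG_m}$ on these spaces. So $d\bG$ meets each step
$\bG_m^\kappa$ in a closed subspace. As $\bG^\kappa$ is a DFS space, $d\bG$ is
closed in it.
\end{proof}

\begin{cor}\label{cor}
Let $U\subset\C^n$ be a bounded semialgebraic open set with $H^j(U;\O)=0$ for
$j>q$. This holds, for example, if $\partial U$ is of class $C^2$ and its Levi
form has everywhere at most $q$ negative eigenvalues.
\begin{enumerate}
\item[(i)] For $j>q$, every $\db$-closed $(0,j)$-form with coefficients in
$\G(U)'$ has a primitive with coefficients in $\G(U)'$. This applies in particular
to tempered forms.
\item[(ii)] For $j<n-q$, every $\db$-closed Gevrey $(0,j)$-form on $\C^n$ which
vanishes outside $U$ has a Gevrey primitive which vanishes outside $U$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to $F=\C_U$. The example follows from \cite{ES} and
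\cite{AG}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AG} A.~Andreotti and H.~Grauert. Th\'eor\`emes de finitude pour la
cohomologie des espaces complexes. \emph{Bull. Soc. Math. France}, 90:193--259,
1962.
\bibitem{AN} A.~Andreotti and R.~Narasimhan. A topological property of Runge
pairs. \emph{Ann. of Math.}, 76:499--509, 1962.
\bibitem{BN} G.~Binyamini and D.~Novikov. Complex cellular structures.
\emph{Ann. of Math.}, 190:145--248, 2019.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real algebraic geometry}.
Springer, 1998.
\bibitem{DK} A.~D'Agnolo and M.~Kashiwara. Riemann--Hilbert correspondence for
holonomic D-modules. \emph{Publ. Math. IH\'ES}, 123:69--197, 2016.
\bibitem{ES} M.~G.~Eastwood and G.~Vigna Suria. Cohomologically complete and
pseudoconvex domains. \emph{Comment. Math. Helv.}, 55:413--426, 1980.
\bibitem{Fe} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math.
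Soc.}, 9:129--206, 1983.
\bibitem{FK} G.~B.~Folland and J.~J.~Kohn. \emph{The Neumann problem for the
Cauchy--Riemann complex}. Princeton University Press, 1972.
\bibitem{HR} P.~S.~Harrington and A.~Raich. Closed range for $\db$ and $\db_b$ on
bounded hypersurfaces in Stein manifolds. \emph{Ann. Inst. Fourier},
65:1711--1754, 2015.
\bibitem{Ho} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\db$
operator. \emph{Acta Math.}, 113:89--152, 1965.
\bibitem{IS} Y.~Ito and R.~Sakamoto. Regularity criteria for ind-sheaves.
arXiv:2611.34231.
\bibitem{Ka} M.~Kashiwara. The Riemann--Hilbert problem for holonomic systems.
\emph{Publ. RIMS}, 20:319--365, 1984.
\bibitem{KK} M.~Kashiwara and T.~Kawai. On holonomic systems of microdifferential
equations III. \emph{Publ. RIMS}, 17:813--979, 1981.
\bibitem{KMS} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira. Truncated
microsupport and holomorphic solutions of D-modules. \emph{Ann. Sci. \'Ec. Norm.
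Sup.}, 36:583--599, 2003.
\bibitem{KS} M.~Kashiwara and P.~Schapira. \emph{Sheaves on manifolds}. Springer,
1990.
\bibitem{KS96} M.~Kashiwara and P.~Schapira. Moderate and formal cohomology
associated with constructible sheaves. \emph{M\'em. Soc. Math. France}, 64, 1996.
\bibitem{Mo} G.~Morando. Constructibility of tempered solutions of holonomic
D-modules. arXiv preprint, 2013.
\bibitem{So} G.~Sorani. Homologie des $q$-paires de Runge. \emph{Ann. Scuola Norm.
Sup. Pisa}, 17:319--332, 1963.
\bibitem{Tk} K.~Takeuchi. The legend of Masaki Kashiwara and algebraic analysis.
arXiv:2603.18800.
\bibitem{Ta} D.~Tamarkin. Microlocal condition for non-displaceability. In
\emph{Algebraic and analytic microlocal analysis}, pages 99--223. Springer, 2018.
\bibitem{Za} G.~Zampieri. \emph{Complex analysis and CR geometry}. American
Mathematical Society, 2008.
\end{thebibliography}
\end{document}
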